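# Strongly Stable Fixtures with Ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Stable Fixtures problem with ties (SFT), the agents form an arbitrary graph, every agent has a quota, and preference lists may contain ties. Polynomial-time algorithms for strong stability are known when the graph is bipartite and when all quotas are one. The general case has remained open.

We give an algorithm that finds a strongly stable matching in an SFT instance with $m$ edges, or reports that none exists, in $O(m^2)$ time. The same bound holds with forced and forbidden edges. The algorithm lets proposing agents exceed their quotas, as in recent work on capacity modification, and uses the excess as a test for infeasibility.

We then replace the quota of each agent by a matroid. We show that this problem reduces to a single instance of matroid parity, and that it contains matroid parity as a special case. In particular, it is solvable in polynomial time for linear matroids.

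## 1 Introduction

The Stable Fixtures problem [IS07] is a common generalization of the Hospitals/Residents problem and the Stable Roommates problem. Any two agents may be mutually acceptable, and each agent may take several partners, up to its quota. The name comes from competitions in which each team plays a prescribed number of games against opponents that it ranks.

When preference lists contain ties, there are three standard notions of stability. For SFT, the complexity of two of them is known. Deciding whether a weakly stable matching exists is NP-complete even with unit quotas [Ron90], and super-stability can be decided in polynomial time [Sco05]. For strong stability, polynomial-time algorithms are known in bipartite graphs with arbitrary quotas [Mal04, CG10, Kun19] and in arbitrary graphs with unit quotas [Sco05, Kun16]. The case of arbitrary graphs with arbitrary quotas was left open by the original work on fixtures [Sco05, IS07] (see also [Man13, Chapter 4]), and we know of no later solution. We settle it in this paper.

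The usual way to remove quotas is to split an agent into copies, but this does not preserve strong stability. Suppose that $v$ has quota 2 and that its two neighbors $x,y$ list only $v$. Matching both to $v$ is strongly stable. Now split $v$ into two copies.

- If $x$ and $y$ tie the copies and $v$ prefers $x$ to $y$, then $x$ blocks with the copy that holds $y$.
- If both prefer the first copy and $v$ ties $x$ with $y$, then the agent holding the second copy blocks with the first.

General graphs also bring parity obstructions. A triangle of indifferent agents with unit quotas has no strongly stable matching, although its bipartite double cover has one.

Our starting point is an idea of Ranjan, Nasre and Nimbhorkar [RNN24], who study quota augmentation when only hospitals have ties. They let a hospital propose to an entire tie, even if it becomes over-subscribed. They then compare the outcome with an arbitrary strongly stable matching of an augmented instance, and a count of matched agents shows that their total excess is the least possible. In our problem the quotas cannot change, but a similar count shows that the excess is zero whenever some solution is consistent with the proposals made so far. This gives a test that can be restarted after a guess. Our main structural lemma shows that a guess which passes the test never has to be withdrawn.

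### 1.1 Preliminaries and notation

The input is a simple graph $G=(V,E)$ with $n$ vertices, $m$ edges and no isolated vertices. For $M\subseteq E$, let $M(v)$ be the set of edges of $M$ at $v$. Each vertex $v$ has a quota $q(v)\ge1$ and partitions $E(v)$ into $k_v$ ties. We write $\mathrm{rk}_v(e)\in\{1,\dots,k_v\}$ for the position of the tie containing $e$, where smaller is better. A *matching* is a set $M\subseteq E$ with $|M(v)|\le q(v)$ for all $v$.

**Definition 1.1 (Strong stability).** Let $M$ be a matching and $e\in E(v)\setminus M$. The vertex $v$ *weakly wants* $e$ if $|M(v)|<q(v)$, or if $\mathrm{rk}_v(e)\le \mathrm{rk}_v(e')$ for some $e'\in M(v)$. It *strictly wants* $e$ if the same holds with a strict inequality between the ranks. The edge $e$ *blocks* $M$ if both ends weakly want it and at least one strictly wants it. A matching with no blocking edge is *strongly stable*.

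### 1.2 Our problems and contributions

**SFT-SS:** Given an SFT instance, find a strongly stable matching or report that none exists.

**Theorem 1.2.** *The SFT-SS problem is solvable in $O(m^2)$ time.*

Next, we allow some pairs to be prescribed and others to be ruled out. A forbidden edge may still block.

**SFT-SS-FE:** Given an SFT instance and disjoint sets $Q,F\subseteq E$, find a strongly stable matching that contains $Q$ and avoids $F$, or report that none exists.

**Theorem 1.3.** *The SFT-SS-FE problem is solvable in $O(m^2)$ time.*

Finally, we give each vertex $v$ a matroid $N_v$ on $E(v)$ in place of a quota. A matching is now a set $M$ with every $M(v)$ independent. For $e\in E(v)\setminus M$, the vertex $v$ weakly wants $e$ if $e$ is not spanned by the edges of $M(v)$ that $v$ strictly prefers to $e$. It strictly wants $e$ if $e$ is not spanned by the edges of $M(v)$ that $v$ likes at least as much as $e$. For uniform matroids this is Definition 1.1.

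**Matroid-SS:** Given a graph, preferences with ties, and an independence oracle for each $N_v$, find a strongly stable matching or report that none exists.

In the *parity base* problem, the ground set of a matroid is partitioned into pairs, and the task is to find a base that is a union of pairs, if one exists.

**Theorem 1.4.** *Matroid-SS reduces in polynomial time to one parity base problem in a direct sum of minors of the matroids $N_v$. In particular, it is solvable in polynomial time when the matroids are given by matrices over a common finite field or over the rationals. Conversely, the parity base problem in a matroid $N$ is a special case of Matroid-SS in which one vertex has the matroid $N$ and all other vertices have quota one.*

### 1.3 Related work

**Strong stability in bipartite graphs.** Irving [Irv94] gave the first algorithm for strongly stable marriage. It was extended to hospitals with quotas in [IMS03] and accelerated in [KMMP07]. Quotas on both sides were treated by Malhotra [Mal04], Chen and Ghosh [CG10], and Kunysz [Kun19]. The alternating search in our proposal procedure is a form of the critical-set step in these algorithms. Restricted edges in the marriage setting are studied in [Kun18, CH20].

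Kamiyama [Kam22, Kam26] solved the bipartite problem under matroid constraints. For a bipartite graph, the parity problem in Theorem 1.4 is a matroid intersection problem, so our theorem extends the strong stability result of [Kam22] to all graphs.

**Non-bipartite graphs.** For strict preferences, quotas are handled in [IS07, CF05] and more general choice functions in [Fle10]. For ties and unit quotas, Scott [Sco05] gave an $O(m^2)$ algorithm and Kunysz [Kun16] an $O(nm)$ algorithm. The latter is the closest work to ours: it passes to a doubled bipartite instance and looks for a symmetric solution. We also double the instance, but we do not construct a rotation poset. Our running time is larger than the $O(nm)$ bounds of [Kun16, Kun19] on the special cases they cover.

**Other techniques.** Trying two alternatives in parallel and keeping the first that succeeds is the method of Even, Itai and Shamir [EIS76] for 2-SAT. The connection between non-bipartite stability and 2-SAT was developed by Feder [Fed92]. The update rule in Section 4 follows the rule of raising prices on a minimal overdemanded set [DGS86, GS00].

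**Organization of the paper.** Section 2 solves SFT-SS, and Section 3 adds forced and forbidden edges. Section 4 treats matroid constraints. Section 5 lists open questions.

## 2 The SFT-SS problem

For use in Section 3, we allow a set $F$ of forbidden edges throughout this section. For Theorem 1.2, take $F=\emptyset$.

### 2.1 Cutoffs and over-subscription

A *cutoff vector* $t$ assigns to each vertex $v$ an integer $t(v)\in\{1,\dots,k_v+1\}$. It indicates the worst tie that $v$ will consider, and the value $k_v+1$ permits $v$ to be under-subscribed.

Replace each edge $e=uv$ by two arcs $(u,v)$ and $(v,u)$, which are forbidden if $e\in F$. We regard $(u,v)$ as a proposal from $u$ to $v$. Each vertex has a cutoff $a(v)$ for proposing and a cutoff $b(v)$ for receiving. Under $(a,b)$, the arc $(u,v)$ of the edge $e$ is

- *closed* if $\mathrm{rk}_u(e)>a(u)$ or $\mathrm{rk}_v(e)>b(v)$;
- *optional* if $\mathrm{rk}_u(e)=a(u)$ and $\mathrm{rk}_v(e)=b(v)$;
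- *binding* otherwise.

An arc is *open* if it is not closed. Under $(t,t)$ both arcs of an edge have the same class, which we call the class of the edge under $t$. We use the following observation repeatedly.

**Observation 2.1.** *If neither cutoff of an open arc is lowered, the arc stays open. If, in addition, it was binding or one of its cutoffs is strictly raised, then it is binding afterwards.*

For a set $Y$ of arcs, let $\mathrm{out}_Y(v)$ and $\mathrm{in}_Y(v)$ count the arcs of $Y$ leaving and entering $v$. For $M\subseteq E$, let $\vec M$ consist of both arcs of each edge of $M$.

**Definition 2.2.** Let $a\le b$, and let $Y$ contain every binding arc and no closed or forbidden arc. The triple $(a,b,Y)$ is *relaxed* if, for every $v$,

1. $\mathrm{out}_Y(v)\ge q(v)$ whenever $a(v)\le k_v$, and
2. $\mathrm{in}_Y(v)\le q(v)$.

It is *exact* if, in addition, for every $v$,

3. $\mathrm{out}_Y(v)\le q(v)$, and
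4. $\mathrm{in}_Y(v)= q(v)$ whenever $b(v)\le k_v$.

A *solution* is a pair $(t,M)$ such that $(t,t,\vec M)$ is exact. It *lies in* $[a,b]$ if $a\le t\le b$.

Thus a relaxed triple may over-subscribe a proposer.

**Lemma 2.3.** *A set $M\subseteq E\setminus F$ is a strongly stable matching if and only if $(t,M)$ is a solution for some $t$.*

*Proof.* Let $M$ be strongly stable. Let $t(v)$ be the largest rank in $M(v)$ if $|M(v)|=q(v)$, and $k_v+1$ otherwise. No edge of $M$ is closed. A vertex $v$ weakly wants $e\notin M$ exactly when $\mathrm{rk}_v(e)\le t(v)$, and strictly wants it exactly when $\mathrm{rk}_v(e)<t(v)$. A binding edge outside $M$ would therefore block, so $(t,M)$ is a solution.

Conversely, let $(t,M)$ be a solution. Every edge of $M(v)$ has rank at most $t(v)$, and an under-subscribed $v$ has $t(v)=k_v+1$. Hence weakly wanting $e$ implies $\mathrm{rk}_v(e)\le t(v)$, and strictly wanting it implies $\mathrm{rk}_v(e)<t(v)$. A blocking edge would be binding, and so would belong to $M$. ∎

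### 2.2 Our algorithm

The procedure PROPOSE (Algorithm 1) raises $a$ and lowers $b$ until it reaches a relaxed triple. It stores a set $Z$ of optional, non-forbidden arcs. Throughout, $Y$ denotes the union of $Z$ with the set of binding arcs. Whenever cutoffs change, arcs that are no longer optional are removed from $Z$.

A *search from $u_0$* starts with $u_0$ reached as a proposer. From a reached proposer $u$, it follows each optional, non-forbidden arc $(u,v)\notin Z$ and reaches $v$ as a receiver. From a reached receiver $v$, it follows each arc $(u,v)\in Z$ backwards and reaches $u$ as a proposer. Let $X$ be the set of reached proposers and $W$ the set of reached receivers. A vertex may belong to both.

> **Algorithm 1: PROPOSE$(a,b,Z)$**
>
> While $a\le b$, perform the first step that applies.
>
> **P1.** If some $v$ is the head of a forbidden binding arc, or of more than $q(v)$ binding arcs, decrease $b(v)$ by one.
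>
> **P2.** If some $(u,v)\in Z$ has $\mathrm{out}_Y(u)>q(u)$ or $\mathrm{in}_Y(v)>q(v)$, delete it from $Z$.
>
> **P3.** If some $u_0$ has $a(u_0)\le k_{u_0}$ and $\mathrm{out}_Y(u_0)<q(u_0)$, search from $u_0$.
> - If some $v\in W$ has $\mathrm{in}_Y(v)<q(v)$, *augment*: reverse the membership in $Z$ of each arc on the search path to $v$.
> - Otherwise, increase $a$ by one on $X$ and decrease $b$ by one on $W$.
>
> **P4.** Return the current state if $(a,b,Y)$ is exact, and fail otherwise.
>
> If $a\le b$ is violated, fail.

When none of P1–P3 applies, the triple $(a,b,Y)$ is relaxed.

The main algorithm narrows the interval $[a,b]$ to a single vector. For Theorem 1.2, it starts from $a_0(v)=1$ and $b_0(v)=k_v+1$.

> **Algorithm 2: Finding a solution in $[a_0,b_0]$**
>
> **Step 1.** Run PROPOSE$(a_0,b_0,\emptyset)$. If it fails, report that there is no solution.
>
> **Step 2.** While some $v$ has $a(v)<b(v)$, make two copies of the current state. In the first, lower $b(v)$ to $a(v)$. In the second, increase $a(v)$ by one. Run PROPOSE on both copies, alternating between them one iteration at a time. As soon as one call succeeds, keep its state and discard the other. If both fail, report that there is no solution.
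>
> **Step 3.** Put $t=a=b$, and let $M_0$ be the set of edges binding under $t$. Find a set $M_1$ of optional, non-forbidden edges such that $|M_1(v)|=q(v)-|M_0(v)|$ whenever $t(v)\le k_v$. Return $M_0\cup M_1$. If $M_1$ does not exist, report that there is no solution.

### 2.3 Correctness of our algorithm

We begin with a counting claim that is used several times.

**Claim 2.4.** *Let $Y,Y',\mathcal A,\mathcal B$ be sets of arcs such that*

$$|Y\cap \mathcal A|\le |Y'\cap \mathcal A|,\qquad |Y'\cap \mathcal B|\le |Y\cap \mathcal B|,$$

$$(Y'\setminus Y)\cap \mathcal A\subseteq \mathcal B,\qquad (Y\setminus Y')\cap \mathcal B\subseteq \mathcal A.$$

*Then both inequalities are equalities, and an arc of $Y\triangle Y'$ lies in $\mathcal A$ if and only if it lies in $\mathcal B$.*

*Proof.* Put $D=Y'\setminus Y$ and $D'=Y\setminus Y'$. The hypotheses give

$$|D\cap \mathcal A|\le|D\cap \mathcal B|\le|D'\cap \mathcal B|\le|D'\cap \mathcal A|\le|D\cap \mathcal A|.$$

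So equality holds throughout. The first and third steps come from inclusions, which must therefore be equalities of sets. ∎

Next, we show that the proposals never exclude a solution.

**Lemma 2.5.** *A solution $(t,M)$ that lies in $[a,b]$ before an iteration of PROPOSE also lies in $[a,b]$ after it.*

*Proof.* Suppose that P1 is applied to $v$ and that $t(v)=b(v)$. Since $a\le t$, every binding arc entering $v$ is also binding under $t$. Then $M(v)$ contains a forbidden edge or more than $q(v)$ edges, which is impossible. Hence $t(v)<b(v)$.

The only other step that changes cutoffs is an unsuccessful search in P3. Let

$$X_0=\{u\in X: t(u)=a(u)\},\qquad W_0=\{v\in W: t(v)=b(v)\}.$$

We must show that both sets are empty. We apply Claim 2.4 with $Y'=\vec M$, taking $\mathcal A$ to be the arcs with tail in $X_0$ and $\mathcal B$ the arcs with head in $W_0$.

Every $u\in X$ has $a(u)\le k_u$ and $\mathrm{out}_Y(u)\le q(u)$. This is clear for $u_0$. Any other $u\in X$ is the tail of an arc of $Z$, and P2 does not apply. Thus $\mathrm{out}_Y(u)\le q(u)=|M(u)|$ on $X_0$. Since the search is unsuccessful, $\mathrm{in}_Y(v)\ge q(v)\ge|M(v)|$ on $W_0$. This gives the two inequalities.

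For the first inclusion, let $(u,v)\in\vec M\setminus Y$ with $u\in X_0$. The arc is open under $t$, and hence under $(a,b)$. It is not in $Y$, so it is optional under $(a,b)$. It is not forbidden, so $v\in W$. Also $b(v)=\mathrm{rk}_v(uv)\le t(v)$, so $v\in W_0$.

For the second, let $(u,v)\in Y\setminus\vec M$ with $v\in W_0$. The arc is open under $(a,b)$, and hence under $t$. It is not in $\vec M$, so it is optional under $t$. Therefore $t(u)=\mathrm{rk}_u(uv)\le a(u)$, which forces $t(u)=a(u)$. The arc is then optional under $(a,b)$ and lies in $Z$, so $u\in X_0$.

By Claim 2.4, $\mathrm{out}_Y(u)=q(u)$ on $X_0$, and so $u_0\notin X_0$. Suppose that $X_0$ or $W_0$ is nonempty. Consider the first time the search reaches a proposer in $X_0$ or a receiver in $W_0$.

- Suppose it reaches $v\in W_0$ from $u\notin X_0$ along an optional arc $(u,v)\notin Y$. Since $t(u)>a(u)$ and $t(v)=b(v)$, this arc is binding under $t$. It lies in $\vec M\setminus Y$ and in $\mathcal B\setminus\mathcal A$.
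- Suppose it reaches $u\in X_0$ from $v\notin W_0$ along $(u,v)\in Z$. Since $t(v)<b(v)$, this arc is closed under $t$. It lies in $Y\setminus\vec M$ and in $\mathcal A\setminus\mathcal B$.

Both cases contradict Claim 2.4. ∎

The next lemma justifies failing in P4. It adapts the counting argument of [RNN24].

**Lemma 2.6.** *If $(a,b,Y)$ is relaxed and a solution $(t,M)$ lies in $[a,b]$, then $\mathrm{out}_Y(v)=\mathrm{in}_Y(v)=|M(v)|$ for all $v$. In particular, $(a,b,Y)$ is exact.*

*Proof.* If $a(v)\le k_v$, then $\mathrm{out}_Y(v)\ge q(v)\ge|M(v)|$. If $a(v)=k_v+1$, then every arc of $\vec M$ leaving $v$ is binding under $(a,b)$, because $t\le b$. So $\mathrm{out}_Y(v)\ge|M(v)|$ in both cases.

If $t(v)\le k_v$, then $\mathrm{in}_Y(v)\le q(v)=|M(v)|$. If $t(v)=k_v+1$, then every arc of $Y$ entering $v$ is binding under $t$, because $a\le t$. So $\mathrm{in}_Y(v)\le|M(v)|$ in both cases.

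The out-degrees and the in-degrees both sum to $|Y|$, so all these inequalities are equalities. Condition 3 of Definition 2.2 follows. Condition 4 follows because $b(v)\le k_v$ implies $t(v)\le k_v$. ∎

We now show that a successful call is safe to keep, even if the guess that started it excludes some solutions.

**Lemma 2.7.** *Let $(a,b,Y)$ be exact, and let $(t,M)$ be any solution. Put $t'=\min\{b,\max\{t,a\}\}$ coordinatewise. Then $(t',M')$ is a solution for some $M'$.*

*Proof.* Let $A=\{u:t(u)<a(u)\}$ and $B=\{v:t(v)>b(v)\}$. These sets are disjoint because $a\le b$. We apply Claim 2.4 with $Y'=\vec M$, taking $\mathcal A$ to be the arcs with tail in $A$ and $\mathcal B$ the arcs with head in $B$.

For $u\in A$ we have $t(u)\le k_u$, so $\mathrm{out}_Y(u)\le q(u)=|M(u)|$. For $v\in B$ we have $b(v)\le k_v$, so $|M(v)|\le q(v)=\mathrm{in}_Y(v)$.

Let $(u,v)\in\vec M\setminus Y$ with $u\in A$. If $t(v)\le b(v)$, then Observation 2.1 makes the arc binding under $(a,b)$, a contradiction. So $v\in B$. Similarly, let $(u,v)\in Y\setminus\vec M$ with $v\in B$. If $a(u)\le t(u)$, then the arc is binding under $t$, a contradiction. So $u\in A$.

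By the claim, $\mathrm{out}_Y(u)=q(u)$ on $A$, and $Y$ agrees with $\vec M$ on every arc of $\mathcal A\triangle\mathcal B$. Obtain $M'$ from $M$ by replacing its edges between $A$ and $B$ with

$$\{uv: u\in A,\ v\in B,\ (u,v)\in Y\}.$$

At a vertex of $A$, the edges of $M'$ correspond to the outgoing arcs of $Y$. At a vertex of $B$, they correspond to the incoming arcs of $Y$. All these vertices are therefore fully subscribed. Every other vertex keeps its edges and its cutoff. No edge of $M'$ is forbidden.

It remains to show that, under $t'$, the set $M'$ contains every binding edge and no closed edge. Up to the order of its ends, each edge $e=uv$ falls into one of four cases.

1. *Neither end is in $A\cup B$.* The class of $e$ and its membership are unchanged.
2. *$u\in A$ and $v\in B$.* The class of $e$ under $t'$ is that of $(u,v)$ under $(a,b)$. Also $e\in M'$ exactly when $(u,v)\in Y$.
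3. *$u\in A$ and $v\notin B$.* The statements $e\in M'$, $e\in M$ and $(u,v)\in Y$ are equivalent, and
$$(t(u),t(v))\le(t'(u),t'(v))\le(a(u),b(v)).$$
If $e\in M$, the first inequality shows that $e$ is open under $t'$. If $e$ is binding under $t'$, the second shows that $(u,v)\in Y$.
4. *$u\notin A$ and $v\in B$.* The same three statements are equivalent, and both inequalities of Case 3 are reversed. The argument applies with $M$ and $Y$ interchanged. ∎

**Lemma 2.8.** *Algorithm 2 returns a solution in $[a_0,b_0]$ if one exists, and otherwise reports that there is none.*

*Proof.* Suppose that a solution lies in $[a_0,b_0]$. By Lemmas 2.5 and 2.6, a call to PROPOSE succeeds whenever its starting interval contains a solution. Hence Step 1 succeeds, and its final interval contains a solution.

In a round of Step 2, this solution lies in one of the two starting intervals, so at least one call succeeds. Whichever call is kept, it ends in an exact triple. By Lemma 2.7, the new interval again contains a solution. Thus Step 3 is reached with a vector $t$ that belongs to a solution.

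Whenever Step 3 is reached, the triple $(t,t,Y)$ is exact. So $M_0$ avoids $F$ and respects all quotas. A vertex with $t(v)=k_v+1$ has no optional edge. Therefore the solutions with cutoff vector $t$ are precisely the sets $M_0\cup M_1$ described in Step 3. The algorithm finds one if it exists, and anything it returns is a solution. ∎

### 2.4 Running time of our algorithm

**Lemma 2.9.** *Algorithm 2 runs in $O(m^2)$ time.*

*Proof.* Consider any sequence of successive calls to PROPOSE, each starting from the state of the previous one as modified in Step 2. Along this sequence, $a$ only increases and $b$ only decreases. We show that it has $O(m)$ iterations in total.

Initially $\sum_v(b(v)-a(v))\le\sum_vk_v\le2m$. Hence there are $O(m)$ cutoff updates and $O(m)$ calls.

The class of an arc is determined by two comparisons between a rank and a cutoff. The outcome of each comparison changes at most twice. So there are at most $8m$ class changes, and each alters $Y$ by at most one arc.

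Consider the total excess

$$\sum_v\big(\max\{0,\mathrm{out}_Y(v)-q(v)\}+\max\{0,\mathrm{in}_Y(v)-q(v)\}\big).$$

It starts at no more than $4m$ and rises by at most two per class change. Augmentations do not increase it, and each use of P2 decreases it. Thus P2 is used $O(m)$ times.

Each augmentation increases $|Y|\le2m$ by one, and $|Y|$ decreases only through P2 and class changes. Hence there are $O(m)$ augmentations.

The calls that Algorithm 2 keeps form such a sequence. A discarded call performs at most one more iteration than the call kept in the same round. If both calls of a round fail, each extends the sequence and so has $O(m)$ iterations. Every iteration, and every copying of the state, takes $O(m)$ time.

Finally, Step 3 asks for a subgraph with prescribed degrees in a graph with at most $m$ edges. Such a subgraph can be found, or shown not to exist, in $O(m^{3/2})$ time [Gab83]. ∎

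Theorem 1.2 follows from Lemmas 2.3, 2.8 and 2.9.

## 3 SFT-SS with Forced and Forbidden Edges

Algorithm 2 already handles $F$, so it remains to handle $Q$. If $|Q(v)|>q(v)$ for some $v$, the required matching does not exist. Otherwise, form $G'$ by deleting the edges of $Q$, and set $q'(v)=q(v)-|Q(v)|$. Keep all ranks and all numbers $k_v$ unchanged. Put

$$a_0(v)=\max\big(\{1\}\cup\{\mathrm{rk}_v(e):e\in Q(v)\}\big),\qquad b_0(v)=k_v+1.$$

The instance $G'$ may have zero quotas and empty ties. Lemmas 2.5–2.9 concern only Definition 2.2 and remain valid in this case.

**Lemma 3.1.** *Let $Q\subseteq M\subseteq E$. Then $(t,M)$ is a solution in $G$ if and only if $t\ge a_0$ and $(t,M\setminus Q)$ is a solution in $G'$.*

*Proof.* The edges of $Q$ are all open under $t$ exactly when $t\ge a_0$. Every other edge has the same class in both instances. Deleting $Q$ reduces the degree and the quota of each vertex by the same amount, so the degree conditions coincide. ∎

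We run Algorithm 2 on $G'$ with the interval $[a_0,b_0]$ and add $Q$ to its output. Lemma 3.1 and Lemma 2.3, applied to $G$, now give Theorem 1.3.

## 4 The Matroid-SS Problem

We keep the outline of Algorithm 2, but give each end of each edge its own cutoff. An edge that is a loop of the matroid at one of its ends can neither be matched nor block, so we delete all such edges. There are no forbidden edges in this section.

We use three published results.

- **Matroid intersection** [Edm70]. For matroids with rank functions $r_1,r_2$ on a set $O$, the largest common independent set has size $\min_{U\subseteq O}(r_1(U)+r_2(O\setminus U))$. It can be found in polynomial time from independence oracles.
- **Supermodular maximization** [GLS81]. The unique inclusion-minimal maximizer of an integer-valued supermodular set function can be found in polynomial time from a value oracle.
- **Linear matroid parity** [Lov81]. The parity base problem is solvable in polynomial time for matroids given by a matrix.

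### 4.1 Cutoffs for matroids

Fix a vertex $v$. Write $N=N_v$ and $k=k_v$, and let $r$ be the rank function of $N$. Put $r(X\mid X')=r(X\cup X')-r(X')$. We say that $X$ is *independent over* $X'$ if $r(X\mid X')=|X|$.

For $c:E(v)\to\{1,\dots,k+1\}$, let $C_i=\{e:c(e)\le i\}$ and $L_i=C_i\setminus C_{i-1}$, where $C_0=\emptyset$. A set $I$ is *$c$-tight* if it is independent and $I\cap C_i$ spans $C_i$ for every $i\le k$. Define

$$N^c=\bigoplus_{i=1}^{k+1}(N|C_i)/C_{i-1}.$$

A set $I$ is independent in $N^c$ when each $I\cap L_i$ is independent over $C_{i-1}$. Such a set is also independent in $N$.

**Claim 4.1.** *Every $c$-tight set is independent in $N^c$. Conversely, if $I$ is independent in $N^c$ and $|I\cap H|=r(H)$ for some $H\supseteq C_k$, then $I$ is $c$-tight.*

*Proof.* For the first part, $I\cap L_i$ is independent over $I\cap C_{i-1}$, which spans $C_{i-1}$.

For the second, $I\setminus C_k$ is independent over $C_k$, so $r(H)\ge r(C_k)+|I\cap H\setminus C_k|$. Hence $|I\cap C_k|\ge r(C_k)$. The bounds $|I\cap L_i|\le r(C_i)-r(C_{i-1})$ for $i\le k$ must then all be equalities. ∎

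The following lemma replaces the comparison of degrees in Lemma 2.7.

**Lemma 4.2.** *Let $I$ be $c$-tight and $I'$ be $c'$-tight, and let $S=\{e:c(e)<c'(e)\}$. Then $|I'\cap S|\le|I\cap S|$. If equality holds, then*

- *$J=(I'\cap S)\cup(I\setminus S)$ is $\max\{c,c'\}$-tight, and*
- *$J'=(I\cap S)\cup(I'\setminus S)$ is $\min\{c,c'\}$-tight.*

*Proof.* Let $C_i'$ and $L_i'$ be the sets defined by $c'$. The level sets of $d=\max\{c,c'\}$ are $D_i=C_i\cap C_i'$. The elements of $J$ with $d$-value $i$ form the sets $P=I'\cap S\cap L'_i$ and $P'=(I\setminus S)\cap L_i$.

The set $P$ is independent over $C'_{i-1}\supseteq D_{i-1}$. The set $P'$ is independent over $C_{i-1}\supseteq D_{i-1}\cup P$. Thus $J$ is independent in $N^d$.

In particular, $|J\cap C_k|\le r(C_k)=|I\cap C_k|$. Since $S\subseteq C_k$, this is the claimed inequality. If equality holds, Claim 4.1 with $H=C_k$ shows that $J$ is $d$-tight.

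The level sets of $\min\{c,c'\}$ are $D'_i=C_i\cup C_i'$. We show by induction on $i\le k$ that $J'\cap D_i'$ spans $D_i'$. Each element of $I'\cap C_i'$ lies either in $J'$ or in $S$, and in the latter case it lies in $D'_{i-1}$. So $J'\cap D_i'$ spans $C_i'$. Each element of $I\cap C_i$ lies either in $J'$ or outside $S$, and in the latter case it lies in $C_i'$. So $J'\cap D_i'$ spans $C_i$ as well.

Consequently $J'$ spans $S\subseteq D_k'$, and hence it spans $I'$. If equality holds, then $|J'|=|I'|$, so $J'$ is independent and therefore tight. ∎

A cutoff vector now has an entry $t(v,e)\in\{1,\dots,k_v+1\}$ for every $v$ and $e\in E(v)$. The arc $(u,v)$ of $e$ is classified as before, using $a(u,e)$ and $b(v,e)$. Let $Y^+(v)$ and $Y^-(v)$ be the subsets of $E(v)$ corresponding to the arcs of $Y$ that leave and enter $v$. At a vertex $v$, "$a$-tight" refers to the function $a(v,\cdot)$, and similarly for other vectors.

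Let $a\le b$, and let $Y$ contain all binding arcs and no closed arc.

- The triple $(a,b,Y)$ is *relaxed* if every $Y^+(v)$ contains an $a$-tight set and every $Y^-(v)$ is independent in $N_v^b$.
- It is *exact* if every $Y^+(v)$ is $a$-tight and every $Y^-(v)$ is $b$-tight.

As before, $(t,M)$ is a *solution* if $(t,t,\vec M)$ is exact.

**Lemma 4.3.** *A set $M$ is a strongly stable matching if and only if $(t,M)$ is a solution for some $t$.*

*Proof.* Let $M$ be strongly stable. Let $t(v,e)$ be the least $i\le k_v$ such that the edges of $M(v)$ of rank at most $i$ span $e$, or $k_v+1$ if there is no such $i$. Then $M(v)$ is $t$-tight, and $t(v,e)=\mathrm{rk}_v(e)$ for $e\in M(v)$. For $e\notin M$, weakly and strictly wanting $e$ are equivalent to $\mathrm{rk}_v(e)\le t(v,e)$ and $\mathrm{rk}_v(e)<t(v,e)$, respectively. So $M$ contains all binding edges and no closed edge.

Conversely, let $(t,M)$ be a solution. If $i=t(v,e)\le k_v$, then $e$ is spanned by edges of $M(v)$ with cutoff at most $i$. These edges are open, so they have rank at most $i$. Hence weakly wanting $e$ implies $\mathrm{rk}_v(e)\le t(v,e)$, and strictly wanting it implies $\mathrm{rk}_v(e)<t(v,e)$. Both implications are trivial if $t(v,e)=k_v+1$. A blocking edge would therefore be binding and belong to $M$. ∎

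### 4.2 Our algorithm

Given $(a,b)$, we define two matroids on the set $\vec E$ of arcs.

- The *proposer matroid* is the direct sum of the matroids $N_v^a$ on outgoing arcs, with the arcs having $a(v,e)=k_v+1$ turned into loops. Let $\rho$ be its rank function.
- The *receiver matroid* is the direct sum of the matroids $N_v^b$ on incoming arcs. Let $\nu$ be its rank function.

By Claim 4.1, a set $Y$ that contains all binding arcs and no closed arc gives a relaxed triple if it spans the proposer matroid and is independent in the receiver matroid.

Let $\mathrm{Bind}$, $\mathrm{Opt}$ and $\mathrm{Open}$ be the sets of binding, optional and open arcs. For $S,T\subseteq\vec E$, put $\mu(S)=\rho(\vec E)-\rho(\vec E\setminus S)$ and

$$g(S,T)=\mu(S)-\nu(T)-|\mathrm{Open}\cap(S\setminus T)|+|\mathrm{Bind}\cap(T\setminus S)|.$$

The function $g$ is supermodular on two disjoint copies of $\vec E$. Indeed, $\mu$ and $-\nu$ are supermodular. The contribution of each arc to the last two terms is also supermodular, because binding arcs are open.

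> **Algorithm 3: PROPOSE for matroids**
>
> While $a\le b$, compute the inclusion-minimal maximizer $(S,T)$ of $g$.
> - If $g(S,T)>0$, increase $a$ by one at the tail of each arc of $S$, and decrease $b$ by one at the head of each arc of $T$.
> - Otherwise, compute a relaxed triple $(a,b,Y)$ using Lemma 4.4. Return it if it is exact, and fail if it is not.
>
> If $a\le b$ is violated, fail.

We run Steps 1 and 2 of Algorithm 2 with this procedure, starting from the full range of cutoffs. In Step 2, we split on an entry with $a(v,e)<b(v,e)$. Since $g(\emptyset,\emptyset)=0$, every update changes some cutoff, so the number of iterations is polynomial. Step 3 is replaced by a parity base problem, described at the end of the next subsection.

### 4.3 Correctness of our algorithm

**Lemma 4.4.** *If $g\le0$ everywhere, then a relaxed triple $(a,b,Y)$ exists and can be found in polynomial time.*

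*Proof.* The inequality $g(\emptyset,\mathrm{Bind})\le0$ says that $\mathrm{Bind}$ is independent in the receiver matroid. For $U\subseteq\mathrm{Opt}$, take $S=\vec E\setminus(\mathrm{Bind}\cup U)$ and $T=\mathrm{Bind}\cup(\mathrm{Opt}\setminus U)$. Then $S\setminus T$ consists of closed arcs and $T\setminus S=\mathrm{Bind}$. So $g(S,T)\le0$ gives

$$\big(\rho(\mathrm{Bind}\cup U)-\rho(\mathrm{Bind})\big)+\big(\nu(T)-|\mathrm{Bind}|\big)\ \ge\ \rho(\vec E)-\rho(\mathrm{Bind}).$$

Contract $\mathrm{Bind}$ in both matroids and restrict them to $\mathrm{Opt}$. By the matroid intersection theorem, they have a common independent set $Z$ of size $\rho(\vec E)-\rho(\mathrm{Bind})$. Take $Y=\mathrm{Bind}\cup Z$. ∎

The next three lemmas are the counterparts of Lemmas 2.5, 2.6 and 2.7.

**Lemma 4.5.** *An update of Algorithm 3 excludes no solution $(t,M)$ that lies in $[a,b]$.*

*Proof.* Split $S$ into $S_0$ and $S_1$ according to whether $t=a$ or $t>a$ at the tail. Split $T$ into $T_0$ and $T_1$ according to whether $t=b$ or $t<b$ at the head. We prove that $g(S,T)\le g(S_1,T_1)$. Minimality then gives $S_0=T_0=\emptyset$, as required.

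At a fixed vertex $v$, write $H_i=\{e:t(v,e)\le i\}$, and identify its outgoing or incoming arcs with $E(v)$ as appropriate.

*Proposers.* Let $C_i,L_i$ be defined by $a$. Level $i\le k_v$ contributes $r(S_0\cap L_i\mid C_i\setminus(S\cap L_i))$ to $\mu(S)-\mu(S_1)$. We have

$$S_0\cap L_i\subseteq H_i\qquad\text{and}\qquad H_i\setminus(S_0\cap L_i)\subseteq C_i\setminus(S\cap L_i).$$

By submodularity, the contribution is at most $r(H_i)-r(H_i\setminus(S_0\cap L_i))$. Since $M(v)\cap H_i$ is a base of $H_i$, this is at most $|M(v)\cap S_0\cap L_i|$. Hence

$$\mu(S)-\mu(S_1)\le|\vec M\cap S_0|.\tag{1}$$

*Receivers.* Let $C_i,L_i$ be defined by $b$. Level $i\le k_v+1$ contributes $r(T_0\cap L_i\mid C_{i-1}\cup(T_1\cap L_i))$ to $\nu(T)-\nu(T_1)$. The set $C_{i-1}\cup(T_1\cap L_i)$ is contained in $H_{i-1}$, and $M(v)\cap T_0\cap L_i$ is independent over $H_{i-1}$. Hence

$$\nu(T)-\nu(T_1)\ge|\vec M\cap T_0|.\tag{2}$$

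*Remaining terms.* For a fixed arc, let $o$, $\beta$ and $x$ indicate membership in $\mathrm{Open}$, $\mathrm{Bind}$ and $\vec M$. Let $\Delta$ be its contribution to the last two terms of $g(S,T)$, minus its contribution to those of $g(S_1,T_1)$. If the arc lies in both or neither of $S_0,T_0$, then $\Delta=0$. Observation 2.1 gives the bounds in the other cases.

| Position of the arc | $\Delta$ | Bound on $\Delta$ |
|---|---|---|
| in $S_0$, not in $T$ | $-o$ | $\le -x$ |
| in $S_0\cap T_1$ | $-\beta$ | $\le -x$ |
| in $T_0$, not in $S$ | $\beta$ | $\le x$ |
| in $T_0\cap S_1$ | $o$ | $\le x$ |

The sum of $\Delta$ over all arcs is thus at most $|\vec M\cap T_0|-|\vec M\cap S_0|$. Together with (1) and (2), this gives $g(S,T)\le g(S_1,T_1)$. ∎

**Lemma 4.6.** *If $(a,b,Y)$ is relaxed and a solution $(t,M)$ lies in $[a,b]$, then $(a,b,Y)$ is exact.*

*Proof.* Fix $v$, and put $C=\{e:a(v,e)\le k_v\}$. The set $Y^+(v)$ contains an $a$-tight base $J$ of $C$. It also contains $M(v)\setminus C$, since the corresponding outgoing arcs are binding under $(a,b)$. Therefore $|Y^+(v)|\ge|M(v)|$. Equality forces $Y^+(v)=J\cup(M(v)\setminus C)$, with $M(v)\cap C$ a base of $C$. In that case $Y^+(v)$ is independent, and so it is $a$-tight.

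Put $H=\{e:t(v,e)\le k_v\}$. The edges of $Y^-(v)\setminus H$ are binding under $t$, so they belong to $M$. Also $|Y^-(v)\cap H|\le r(H)=|M(v)\cap H|$. Therefore $|Y^-(v)|\le|M(v)|$. Equality forces $|Y^-(v)\cap H|=r(H)$. Since $t\le b$, Claim 4.1 then shows that $Y^-(v)$ is $b$-tight.

Summing over $v$ shows that equality holds everywhere. ∎

**Lemma 4.7.** *If $(a,b,Y)$ is exact and $(t,M)$ is any solution, then $t'=\min\{b,\max\{t,a\}\}$ is the cutoff vector of a solution.*

*Proof.* Let $A_v=\{e:t(v,e)<a(v,e)\}$ and $B_v=\{e:t(v,e)>b(v,e)\}$. These sets are disjoint. Let $\mathcal A$ consist of the arcs $(u,v)$ with $uv\in A_u$, and $\mathcal B$ of those with $uv\in B_v$. Lemma 4.2 gives

$$|Y^+(v)\cap A_v|\le|M(v)\cap A_v|,\qquad |M(v)\cap B_v|\le|Y^-(v)\cap B_v|.$$

The two inclusions in Claim 2.4 follow from Observation 2.1, exactly as in Lemma 2.7. Hence these inequalities are equalities at every vertex, and $Y$ agrees with $\vec M$ on $\mathcal A\triangle\mathcal B$.

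At most one arc of an edge lies in $\mathcal A\cap\mathcal B$. If there is such an arc, put the edge in $M'$ exactly when that arc is in $Y$. On all other edges, let $M'$ agree with $M$. Then $M'(v)$ agrees with $Y^+(v)$ on $A_v$, with $Y^-(v)$ on $B_v$, and with $M(v)$ elsewhere.

By Lemma 4.2, the set $I'=(Y^+(v)\cap A_v)\cup(M(v)\setminus A_v)$ is $\max\{t,a\}$-tight. Apply the lemma again with $I=Y^-(v)$, $c=b$, this set $I'$, and $c'=\max\{t,a\}$. Its set $S$ is $B_v$, and equality holds because $I'$ agrees with $M(v)$ on $B_v$. It follows that $M'(v)$ is $t'$-tight.

Finally, the four cases in Lemma 2.7 use only the cutoffs at the two ends of a single edge $e$. They apply unchanged, with "$u\in A$" read as $e\in A_u$ and "$v\in B$" read as $e\in B_v$. So $M'$ contains every edge that is binding under $t'$, and no closed edge. ∎

The argument of Lemma 2.8 now shows that Steps 1 and 2 have two possible outcomes. Either they correctly report that there is no solution, or they end with an exact triple $(t,t,Y)$ such that $t$ belongs to a solution whenever any solution exists.

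In the second case, let $M_0$ and $O$ be the sets of binding and optional edges under $t$, and put

$$N_v'=(N_v^t/M_0(v))\,|\,O(v).$$

The tight set $Y^+(v)$ lies between $M_0(v)$ and $M_0(v)\cup O(v)$, and all edges of $O(v)$ have cutoff at most $k_v$ at $v$. By Claim 4.1, for $M_1\subseteq O$, the set $M_0(v)\cup M_1(v)$ is therefore $t$-tight exactly when $M_1(v)$ is a base of $N_v'$.

Thus the solutions with cutoff vector $t$ correspond to the parity bases of $\bigoplus_vN_v'$, where the two ends of each optional edge form a pair. This matroid is a direct sum of minors of the $N_v$. If the $N_v$ are given by matrices, Gaussian elimination gives a matrix for it. With Lemma 4.3, this proves the first two statements of Theorem 1.4.

### 4.4 Reduction from matroid parity

Let $N$ be a matroid whose ground set is partitioned into pairs. Create a vertex $v$ with matroid $N$. For each pair, create two vertices $x,y$ of quota one and the triangle $vx,xy,yv$. The edges $vx$ and $vy$ represent the two elements of the pair. Every vertex is indifferent between all its edges.

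**Lemma 4.8.** *This instance has a strongly stable matching if and only if $N$ has a parity base.*

*Proof.* Let $M$ be strongly stable. If $x$ or $y$ is unmatched, then $xy$ blocks. So in each triangle, $M$ contains either $xy$ or both $vx$ and $vy$. Thus $M(v)$ is a union of pairs. Every edge at $v$ outside $M$ is weakly wanted by its other end, so $v$ cannot strictly want it. Hence $M(v)$ spans $N$ and is a parity base.

Conversely, take a parity base and add the edge $xy$ for each unused pair. In the resulting matching, no vertex strictly wants any edge. ∎

This proves the last statement of Theorem 1.4. The parity base problem needs exponentially many queries for general matroids given by independence oracles [JK82, Lov81]. Hence Matroid-SS has no polynomial-time algorithm in that model, and some restriction on the matroids is necessary.

## 5 Conclusion

We have shown that strong stability can be decided in polynomial time in arbitrary graphs with arbitrary quotas and ties, also in the presence of forced and forbidden edges. Under matroid constraints, the only remaining difficulty is matroid parity.

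It is open whether the running time for SFT-SS can be reduced to $O(nm)$, the bound of [Kun16, Kun19] for the two special cases. Another direction concerns instances with no strongly stable matching. Our algorithm detects them, and it would be useful to know how well the smallest change of quotas that repairs them can be approximated.
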